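# The caustic of the Kitaev honeycomb model is its exact Lieb-Robinson cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Lieb-Robinson cone of the spin-1/2 Kitaev honeycomb model for all positive couplings and in every direction, with no restriction on the flux sector. The cone is bounded by the quasiparticle caustic, which is a hexagon in the gapless phase and a parallelogram in the gapped phases. Outside the caustic we bound the commutator of two spins and prove that the exponential rate of the bound is optimal along every ray. Inside it, the norm of the commutator tends to its largest possible value, 2, with a deficit at most inversely proportional to the distance. We also show that driving one coupling, periodically or otherwise, leaves the speed of the front along the other two bonds unchanged.

## I. Introduction

Local interactions confine the influence of a perturbation to a light cone, up to exponentially small tails [1,2]. General bounds on this cone are usually far from tight [3]. For example, the commutativity-graph method of Wang and Hazzard [4], applied to the Kitaev honeycomb model [5] with equal couplings $J$, gives the speed $\min_{\mu>0}2J(1+\sqrt{5+4\cosh\mu})/\mu\approx5.1J$ across a family of parallel bonds. We shall find that the true value is $2J$. Sharper results exist for free particles [6] and for spin chains that map to free fermions [7,8].

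The solvability of the Kitaev model does not reduce it to those cases. An operator norm involves all flux sectors, most of which have no translation symmetry. A spin operator also changes the flux, so ground-state spin correlations vanish beyond nearest neighbours at all times and show no light cone [9].

Periodic driving of the model has been studied as a source of Majorana edge modes and of new topological phases [10]. Saha [11] reported that driving one coupling destroys the light cone and localizes the quasiparticle.

Kirkby, Mumford and O'Dell [12] interpreted light cones in spin chains as caustics, the loci where rays coalesce. Saha [11] applied this idea to one quasiparticle in the flux-free sector of the Kitaev model. That work solved the caustic equations analytically in the limit $J_3\gg J_1,J_2$ and along one line at $J_1=J_2=J_3$. It identified the envelope with the Lieb-Robinson bound, but did not estimate a commutator. For equal couplings, Hong, Tadano and Yang [13] later classified the degenerate momenta and proved one-particle dispersive estimates.

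Here we prove that the caustic is the exact light cone of the spins. First, we bound the spin commutator outside an explicit polygon. Second, we show that this bound has the optimal velocity-dependent exponent, in the sense of Ref. [14]. Third, we show that the commutator saturates throughout the interior of the polygon. Fourth, we find the exact front speed when one coupling is driven. To our knowledge, no matching upper and lower bounds were previously known for this model.

Section II states the results for the undriven model. Sections II A and II B treat a single quasiparticle and its caustic, and Secs. II C and II D treat the spins outside and inside the caustic. Section III concerns driving, and Sec. IV discusses the scope of the results.

## II. Kitaev honeycomb model

We label the sites by $z\in\mathbb Z^3$ with $z_1+z_2+z_3=0$ (sublattice A) or $1$ (sublattice B). A bond $b$ of type $j\in\{1,2,3\}$ joins $z\in A$ to $z+e_j$. Projection along $(1,1,1)$ gives the usual honeycomb. The Hamiltonian is

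$$H=\sum_bJ_bK_b,\qquad K_b=\sigma^j_z\sigma^j_{z+e_j}.\tag{1}$$

Unless stated otherwise, $J_b=J_j>0$ is constant on bonds of type $j$, and $a_j=2J_j$. We set $\hbar=1$ and obtain the infinite lattice as a limit of finite patches. The letters $c,C$ denote positive constants that may change from line to line.

For sites $x,y$ with separation $n=x-y$, we study the operator norm

$$\mathcal C_{xy}(t)=\|[P(t),Q]\|\le2,\qquad P=\sigma_x^\alpha,\quad Q=\sigma_y^\beta .\tag{2}$$

Define a polygon of velocities and the corresponding arrival time,

$$\Pi=\{v\in\mathbb R^3:\ v_1+v_2+v_3=0,\ |v_j|\le a_j\},\qquad L=\max_j\frac{|n_j|}{a_j}.\tag{3}$$

Define also

$$\mathcal I(m,\Lambda)=\sup_{\mu\ge0}\,(\mu|m|-\Lambda\sinh\mu).\tag{4}$$

This vanishes for $|m|\le\Lambda$ and equals $|m|\operatorname{arccosh}(|m|/\Lambda)-\sqrt{m^2-\Lambda^2}$ otherwise. The following statements hold for each of the nine pairs $(\alpha,\beta)$.

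**Theorem 1 (upper bound).** Let the couplings depend arbitrarily on bond and time, with $2|J_b(s)|\le a_j(s)$ on bonds of type $j$. Put $\Lambda_j=\int_0^ta_j(s)\,ds$. If $x$ and $y$ are neither equal nor adjacent, then

$$\mathcal C_{xy}(t)\le4(\Lambda_1+\Lambda_2+\Lambda_3)^2\exp\Big[-\sum_j\mathcal I\big((|n_j|-2)_+,\Lambda_j\big)\Big].\tag{5}$$

**Theorem 2 (exact rate).** For constant couplings, let $t\to\infty$ with $n/t\to v\notin\Pi$. Then

$$\frac1t\ln\max_{0\le s\le t}\mathcal C_{xy}(s)\longrightarrow-I(v),\qquad I(v)=\sum_j\mathcal I(v_j,a_j).\tag{6}$$

**Theorem 3 (saturation).** For constant couplings and every $\delta>0$ there is a constant $C_\delta$ such that, for all $x\ne y$,

$$\mathcal C_{xy}(t)\ge2-\frac{C_\delta}{L}\qquad\text{whenever }t\ge(1+\delta)L.\tag{7}$$

At large distances $\mathcal C_{xy}$ is therefore a step function of $t/L$, jumping from 0 to 2 at $t/L=1$.

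We use Kitaev's fermions [5] in their bond-algebra form [15]. On a finite patch the $K_b$ are Hermitian involutions. Two distinct ones anticommute if they share a site, and commute otherwise. A product of distinct $K_b$ is a scalar only if each site meets none or all three of its bonds, which is impossible for a finite nonempty set. The ordered products are thus linearly independent.

Let $\gamma_z$ be Majorana operators with $\{\gamma_z,\gamma_{z'}\}=2\delta_{zz'}$. For each choice of signs $u_b=\pm1$, the assignment $\pi_u(K_b)=iu_b\gamma_z\gamma_{z+e_j}$ is then a representation of the algebra generated by the $K_b$. The direct sum of these representations is faithful, because different products carry different monomials in $u$. Every $O$ in this algebra therefore satisfies

$$\|O\|=\max_u\|\pi_u(O)\|.\tag{8}$$

The choice $u\equiv1$ is the flux-free sector.

### A. Dynamics of a single quasiparticle

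Let $h_u$ be the real symmetric hopping matrix with entry $2J_bu_b$ on the bond $b$, and let $U(s,r)$ be its Schrödinger propagator. In the sector $u$, the Heisenberg equations give

$$\gamma(s)=Z^{-1}U(s,r)Z\,\gamma(r),$$

where $Z$ is diagonal, equal to $1$ on A and $i$ on B.

We bound $U$ by the standard method of exponential weights [6,16], using a separate weight for each bond type. For $\mu\in\mathbb R^3$, conjugation by $e^{\mu\cdot z}$ multiplies the two entries on a bond of type $j$ by $e^{\pm\mu_j}$. Bonds of one type are disjoint. The anti-Hermitian part of the conjugated matrix therefore has norm at most $\sum_ja_j(s)|\sinh\mu_j|$. In the setting of Theorem 1, Grönwall's inequality gives, for every $u$ and $0\le r\le s\le t$,

$$|U_{zz'}(s,r)|\le\exp\Big[-\mu\cdot(z-z')+\sum_j\Lambda_j|\sinh\mu_j|\Big].\tag{9}$$

The three weights can be optimized independently:

$$|U_{zz'}(s,r)|\le\exp\Big[-\sum_j\mathcal I(z_j-z_j',\Lambda_j)\Big].\tag{10}$$

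The flux-free sector attains this rate. Take constant couplings, write $h$ for the flux-free hopping matrix, and put

$$G(s)=\langle x|e^{-ish}|y\rangle,\qquad f(\theta)=\sum_ja_je^{i\theta_j}.$$

By lattice symmetry we may assume $y\in A$, so that $\nu=n_1+n_2+n_3\in\{0,1\}$. A walk from $y$ alternates steps $+e_j$ and $-e_{j'}$. Hence $\langle x|h^p|y\rangle$ vanishes if $p-\nu$ is odd, and otherwise it is the coefficient of $e^{i\theta\cdot n}$ in $f^{(p+\nu)/2}\bar f^{(p-\nu)/2}$. The same coefficient in $(\operatorname{Re}f)^p$ carries the extra factor

$$2^{-p}\binom p{(p+\nu)/2}=\frac1{2\pi}\int_0^{2\pi}e^{-i\nu\phi}\cos^p\phi\,d\phi .$$

Summing the exponential series and using the Jacobi-Anger expansion gives

$$\frac1{2\pi}\int_0^{2\pi}e^{-i\nu\phi}G(s\cos\phi)\,d\phi=(-i)^\nu\prod_j\mathcal J_{n_j}(a_js),\tag{11}$$

where $\mathcal J_m$ is the Bessel function. Such products are classical in the theory of planar random flights [17]. Since $|G|$ is even, the modulus of the right side is a lower bound on $\max_{0\le r\le s}|G(r)|$.

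We use Debye's asymptotic formulas for $s\to\infty$ [17]. If $|m|/s$ stays in a compact subset of $(1,\infty)$, then $|\mathcal J_m(s)|=e^{-\mathcal I(m,s)+O(\ln s)}$. If it stays in a compact subset of $[0,1)$, then

$$\mathcal J_m(s)=\frac{\sqrt{2/\pi}}{(s^2-m^2)^{1/4}}\Big[\cos\Big(\sqrt{s^2-m^2}-m\arccos\frac ms-\frac\pi4\Big)+O(s^{-1})\Big].$$

Let $n/t\to v$, and fix $\lambda\in(0,1)$ with $|v_j|\ne\lambda a_j$ for all $j$. Let $s$ range over an interval of fixed, large length starting at $\lambda t$. The phase of each oscillating factor in Eq. (11) advances at a rate that tends to a positive constant. Its cosine is therefore below $1/10$ in modulus on less than a quarter of the interval. At some $s$, all oscillating factors thus have modulus at least $ct^{-1/2}$. Letting $t\to\infty$ and then $\lambda\uparrow1$ gives

$$\liminf\frac1t\ln\max_{0\le s\le t}|G(s)|\ge-I(v).\tag{12}$$

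### B. Position of the caustics

The bands of $h$ are $\pm E(k)$, where $E(k)=|a_1e^{ik_1}+a_2e^{ik_2}+a_3|$. Where $E>0$, there is a unique $\theta$ modulo $2\pi$ with $k_j=\theta_j-\theta_3$ and $f(\theta)=E$. The Bloch wave of the upper band is then $\varphi_k(z)=e^{i\theta\cdot z}$.

Put $d_j=a_j\cos\theta_j$, so that $E=d_1+d_2+d_3$. To second order around $\theta$ we have $|f|=\operatorname{Re}f+(\operatorname{Im}f)^2/2E$. The group velocity $w=(\partial_1E,\partial_2E,-\partial_1E-\partial_2E)$ and the Hessian are therefore

$$w_j=-a_j\sin\theta_j,\qquad\partial_i\partial_jE=-d_j\delta_{ij}+\frac{d_id_j}E,\tag{13}$$

$$\det(\partial_i\partial_jE)_{i,j\le2}=\frac{d_1d_2d_3}E.\tag{14}$$

For equal couplings, Eq. (14) is the factorization found in Ref. [13].

Equation (13) shows that $w\in\Pi$. Conversely, the rays with a given velocity $w\in\Pi$ correspond to the sign choices $\epsilon\in\{\pm\}^3$ for which

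$$E_\epsilon(w)=\sum_j\epsilon_j\sqrt{a_j^2-w_j^2}\tag{15}$$

is positive. We write $E_+$ for the choice $(+,+,+)$. By Eq. (14), a ray is degenerate exactly when some $|w_j|=a_j$.

The caustic is thus the boundary $\partial\Pi$. It is a hexagon when the $J_j$ obey the strict triangle inequalities, and a parallelogram otherwise. On a phase boundary, two of its corners have $E=0$ and are reached as limits. The speeds $2J_1$ and $2J_2$ of Ref. [11] are special cases.

### C. Spin commutators outside the caustic

Let $Y_x$ be the sum of $J_bK_b$ over the two bonds at $x$ whose type is not $\alpha$. These are the terms of $H$ that anticommute with $P$, so

$$\dot P=i[Y_x,P]=2iY_xP.$$

Define $Y_y$ in the same way from $Q$.

*Proof of Theorem 1.* We start with the usual Lieb-Robinson step [2,4]. For a fixed operator $O$,

$$\frac d{ds}[P(s),O]=i[Y_x(s),[P(s),O]]+i[[Y_x(s),O],P(s)].$$

The first term preserves the norm, so $\|[P(s),O]\|$ changes at a rate of at most $2\|[Y_x(s),O]\|$. Apply this with $O=Q$. Then apply it to $Q(r)$ with $O=Y_x(s)$, which commutes with $Q(s)$. The result is

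$$\mathcal C_{xy}(t)\le4\int_0^tds\int_0^sdr\,\|[Y_x(s),Y_y(r)]\|.\tag{16}$$

The remaining commutator lies in the bond algebra. Use Eq. (8) and the identity

$$[ab,cd]=a\{b,c\}d-ac\{b,d\}+\{a,c\}db-c\{a,d\}b.\tag{17}$$

They give $\|[K_b(s),K_{b'}(r)]\|\le8\max|U_{zz'}(s,r)|$, where the maximum is over $u$, $z\in b$ and $z'\in b'$. Each coordinate of $z-z'$ differs from that of $n$ by at most 2. Inserting Eq. (10) and integrating proves Eq. (5). ∎

The bound extends to any operators $O_1,O_2$ with separated supports $X_1,X_2$. Averaging an operator $O$ over Pauli conjugations on $X_2$ makes it commute with $O_2$, and changes it by at most $\frac14\sum_{y\in X_2,\beta}\|[O,\sigma_y^\beta]\|$. Doing this on both supports gives

$$\|[O_1(t),O_2]\|\le\tfrac14\|O_1\|\|O_2\|\sum_{x\in X_1,\,y\in X_2}\sum_{\alpha,\beta}\mathcal C_{xy}(t).$$

For lower bounds we need an inequality for Majorana bilinears. For a real vector $p$, write $\gamma(p)=\sum_zp_z\gamma_z$. Let $(p_1,p_2)$ and $(q_1,q_2)$ be orthonormal pairs, and let $m_1\ge m_2$ be the singular values of their overlap matrix. Then

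$$\|[\gamma(p_1)\gamma(p_2),\gamma(q_1)\gamma(q_2)]\|\ge2m_1\sqrt{1-m_2^2}.\tag{18}$$

To see this, note that an orthogonal change of either pair alters its bilinear only by a sign. We may thus take $q_i=m_ip_i+r_i$, with $p_1,p_2,r_1,r_2$ mutually orthogonal. By Eq. (17) the commutator is $2m_1\gamma(r_2)\gamma(p_2)-2m_2\gamma(p_1)\gamma(r_1)$. Its norm is $2m_1|r_2|+2m_2|r_1|$, which proves Eq. (18).

*Proof of Theorem 2.* The upper bound follows from Eq. (5), whose right side increases with $t$.

For the lower bound, put $J'_\alpha=(\sum_{j\ne\alpha}J_j^2)^{1/2}$. Let $p_x$ be the unit vector with entry $J_j/J'_\alpha$ on the type-$j$ neighbour of $x$, for $j\ne\alpha$. In the flux-free sector $Y_x=\pm iJ'_\alpha\gamma_x\gamma(p_x)$, and similarly for $Y_y$. Apply Eq. (18) to $Y_x(s)$ and $Y_y$. Here $m_1\ge|G(s)|$, while $m_2\to0$ uniformly in $s\le t$ by Eq. (10), because $v\notin\Pi$. Hence, for large $t$,

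$$\|[Y_x(s),Y_y]\|\ge c\,|G(s)|,\qquad0\le s\le t.\tag{19}$$

Let $\mathcal M=\max_{0\le s\le t}\mathcal C_{xy}(s)$ with $t\ge1$. Time-reversal symmetry makes $\mathcal C_{xy}$ even in time. Fix an integer $N$. Every time derivative of $P(s)$ is bounded uniformly in $s$, so Taylor's formula gives coefficients $b_0,\dots,b_N$ with

$$\dot P(s)=\tau^{-1}\sum_{l=0}^Nb_lP(s-l\tau)+O(\tau^N).$$

Similarly, $\dot Q(0)$ is approximated using the operators $Q(l\tau)$. For $\tau\le1/(2N)$, every commutator $[P(s-l\tau),Q(l'\tau)]$ has norm at most $\mathcal M$. Since $Y_x=\dot PP/2i$ and $Y_y=\dot QQ/2i$, the Leibniz rule gives

$$\|[Y_x(s),Y_y]\|\le C_N(\tau^{-2}\mathcal M+\tau^N).$$

Choose $\tau=(\mathcal M/2)^{1/(N+2)}/(2N)$. With Eq. (19), this yields $\max_{s\le t}|G(s)|\le C_N\mathcal M^{N/(N+2)}$. Equation (12) and the limit $N\to\infty$ complete the proof. ∎

### D. Spin commutators inside the caustic

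A spin operator acts on the fermions as a local scatterer [9]. A fermion that scatters first at $y$ and then at $x$ contributes a phase of order $L^{-1/2}$ to $P(t)QP(t)Q$. Of order $L$ modes do so, and suitable occupations of these modes bring the total phase close to $\pi$. We now make this precise.

*Proof of Theorem 3.* We may assume $\delta\le1/4$. If the theorem failed, there would be a sequence of triples $(x,y,t)$ with $t\ge(1+\delta)L$ and $L(2-\mathcal C_{xy}(t))\to\infty$. Then $L\to\infty$. Along a subsequence, $n/L\to v\in\partial\Pi$ and the sublattices of $x$ and $y$ are fixed.

We show that $2-\mathcal C_{xy}(t)=O(1/L)$ along any such sequence. Constants may depend on $J_j$, $\delta$ and $v$, but not on $L$ or $t$. The symbol $\simeq$ means equality up to $O(L^{-N})$ for every $N$.

**Step 1. Reduction to one particle.** We have $\mathcal C_{xy}(t)=\|W-1\|$, where

$$W=P(t)QP(t)Q=e^{itH}e^{-it(H-2Y_x)}e^{it(H-2Y_x-2Y_y)}e^{-it(H-2Y_y)}.\tag{20}$$

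Such double-echo formulas were used for out-of-time-order correlators in Ref. [18]. The operator $W$ lies in the bond algebra, so by Eq. (8) we may work in the flux-free sector.

Let $\iota_x:\mathbb C^2\to\ell^2$ have columns $|x\rangle$ and $p_x$. The term $-2Y_x$ adds $V_x=\iota_x\mathsf V_x\iota_x^*$ to $h$, where

$$\mathsf V_x=-4J'_\alpha\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

Define $V_y$ likewise, and put $V_{xy}=V_x+V_y$. For $\bullet=x,y,xy$, introduce

$$\Omega_\bullet(s,r)=e^{ish}e^{-i(s-r)(h+V_\bullet)}e^{-irh},\qquad\Omega_\bullet=\Omega_\bullet(t,0).$$

Up to conjugation by $Z$, the operator $W$ rotates the Majorana operators by $R=\Omega_x\Omega_{xy}^*\Omega_y$. The singular values of $R-1$ are those of

$$D=\Omega_{xy}-\Omega_y\Omega_x.\tag{21}$$

By Duhamel's formula and the finite rank of $V_\bullet$, the operator $D$ is trace class and is the trace-norm limit of its finite-patch versions. Steps 2–6 prove the following.

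*Claim.* There is a constant $C_0$ such that the singular values of $D$ not exceeding $\kappa=C_0L^{-1/2}$ have sum at least $cL^{1/2}$.

The claim implies the theorem, as follows. Take $L$ large, and then a large patch with an even number of sites. Let $\vartheta_l\in[0,\pi]$ be the rotation angles of $R$. Each contributes the singular value $2\sin(\vartheta_l/2)$ twice. By the claim, the angles with $\vartheta_l\le\pi\kappa$ have sum greater than $2\pi$.

In a suitable Majorana basis, $W$ equals $\prod_l\exp(\frac12\vartheta_l\gamma'_{2l-1}\gamma'_{2l})$ times a phase $e^{i\phi_0}$. Its eigenvalues are $e^{i\phi_0}\exp(\frac i2\sum_l\pm\vartheta_l)$, and all sign patterns occur. Changing the signs of the small angles from minus to plus, one at a time, moves an eigenvalue around the whole unit circle in steps of at most $\pi\kappa$. Some eigenvalue thus lies within an angle $\pi\kappa/2$ of $-1$. Therefore

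$$\mathcal C_{xy}(t)\ge2\cos(\pi\kappa/4)\ge2-C_0^2/L .$$

**Step 2. An energy window.** Abbreviate $E_\epsilon(\lambda v)$ to $E_\epsilon(\lambda)$, for $0\le\lambda\le1$. Call an energy exceptional if it equals some $E_\epsilon(0)$ or $E_\epsilon(1)$, or is a critical value of some $E_\epsilon$ on $(0,1)$. These energies form a null set by Sard's theorem. Since $E_+$ is strictly decreasing, we can choose $\lambda_0$ with

$$1<1/\lambda_0<1+\delta$$

such that $E_0=E_+(\lambda_0)>0$ is not exceptional.

At the ray with velocity $\lambda_0v$ and energy $E_0$, all $d_j$ are positive. The Hessian there is definite by Eq. (14), so the level curve $E(k)=E_0$ has nonzero curvature. The curve therefore contains a point $k_*$ whose velocity is not parallel to $v$ and has no zero component.

A direct calculation gives

$$e^{-i\theta\cdot x}\iota_x^*\varphi_k=\Big(1,\ \frac{E-a_\alpha e^{\pm i\theta_\alpha}}{2J'_\alpha}\Big)^T,\tag{22}$$

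with the sign fixed by the sublattice of $x$. These vectors are linearly independent at $k_*$ and $-k_*$, because $\sin\theta_\alpha\ne0$ there. The same holds at $y$.

Choose narrow smooth bumps $\zeta_\pm\ge0$ around $\pm k_*$, on whose supports $w$ is not parallel to $v$. Then choose an open interval $\mathcal E\ni E_0$ so small that the following hold.

1. Its closure contains no exceptional energy, does not contain $0$, and contains no $E_\epsilon(\lambda_0)$ with $\epsilon\ne(+,+,+)$.
2. For $E\in\mathcal E$, the integrals of the vector (22) over the level curve $E(k)=E$, against the two measures $\zeta_\pm\,dl/|\nabla E|$, are linearly independent. The same holds at $y$.

Property 1 implies that $\nabla E\ne0$ at these energies.

**Step 3. Free propagation from $y$ to $x$.** Let $\eta\in C_c^\infty(\mathcal E)$, and let $z,z'$ lie within one bond of $x,y$ respectively. Put

$$F_\eta(\tau)=\langle z|\eta(h)e^{-i\tau h}|z'\rangle=\frac1{8\pi^2}\int\eta(E)\,e^{i\theta\cdot(z-z')-i\tau E}\,d^2k .$$

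Write $\tau=L\xi$ and $v_L=(n_1,n_2,-n_1-n_2)/L$, so that $v_L\to v$. Apart from a smooth factor of modulus one, the exponential has phase $k_1n_1+k_2n_2-L\xi E(k)$. It is stationary where $\xi w(k)=v_L$.

By property 1, the values of $\xi$ that solve $\xi w(k)=v$ on the support of $\eta(E)$ form a compact subset of $1<|\xi|<\infty$. Outside a small neighbourhood of this set, the gradient of the phase is at least $c(L+|\tau|)$. Integration by parts then gives $F_\eta=O((L+|\tau|)^{-N})$.

Inside the neighbourhood, all stationary points are nondegenerate by Eq. (14). Stationary phase with parameters [19] gives, uniformly,

$$F_\eta(L\xi)=L^{-1}\sum_\epsilon A_\epsilon(\xi)e^{-iL\mathcal S_\epsilon(\xi)}+O(L^{-2}),\qquad\mathcal S'_\epsilon(\xi)=E_\epsilon(v_L/\xi).\tag{23}$$

Here $A_\epsilon$ is $\eta(\mathcal S_\epsilon')$ times a smooth nonvanishing factor, and it is bounded in $C^1$. By property 1, $|\mathcal S''_\epsilon|\ge c$ near its support.

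Van der Corput's lemma [19] bounds $|\int Ae^{iL\phi}|$ on an interval by $CL^{-1/2}(\|A\|_\infty+\|A'\|_1)$ when $|\phi''|\ge c$. Consequently, for every real $E$ and every interval $\Delta$, finite or not,

$$\Big|\int_\Delta e^{iE\tau}F_\eta(\tau)\,d\tau\Big|\le CL^{-1/2}.\tag{24}$$

Fix a real $\chi\in C_c^\infty(\mathcal E)$ with $\chi(E_0)=1$, and let $F$ denote $F_{\chi^2}$ with $z=x$, $z'=y$. Near $\xi=1/\lambda_0$, only the term $(+,+,+)$ appears in Eq. (23). We can therefore fix $\rho>0$ with $1/\lambda_0+3\rho\le1+\delta$ such that

$$|F(\tau)|\ge c/L\qquad\text{for }|\tau-L/\lambda_0|\le\rho L.\tag{25}$$

From now on take $\eta=1$ near $\operatorname{supp}\chi$. For $E$ near $\operatorname{supp}\chi$, local matrix elements of the resolvent are given by

$$(E+i0-h)^{-1}=-i\int_0^\infty e^{i\tau(E-h)}\eta(h)\,d\tau+\frac{1-\eta(h)}{E-h},$$

and they are smooth in $E$. The last term is a smooth function of $h$. By polynomial approximation, its matrix elements decay faster than any power of the distance. Equation (24) thus gives

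$$\iota_x^*(E+i0-h)^{-1}\iota_y=O(L^{-1/2}),\tag{26}$$

and the same holds with $x$ and $y$ exchanged.

The block $g_x=\iota_x^*(E+i0-h)^{-1}\iota_x$ does not depend on $L$. Its imaginary part is

$$-\frac1{8\pi}\int_{E(k)=E}(\iota_x^*\varphi_k)(\iota_x^*\varphi_k)^*\,\frac{dl}{|\nabla E|},$$

which is negative definite by property 2. Hence $\mathsf V_x^{-1}-g_x$ is invertible, and so is $\mathsf V_y^{-1}-g_y$.

**Step 4. Scattering solutions.** Write any of the three perturbations as $V_\bullet=\iota\mathsf V\iota^*$, and put $g=\iota^*(E+i0-h)^{-1}\iota$. For large $L$, Step 3 shows that $\mathsf V^{-1}-g$ has a uniformly bounded inverse on $\operatorname{supp}\chi$.

Consider a packet $\psi=\int b(k)\varphi_k\,d^2k$, with $b$ smooth and supported where $E(k)\in\operatorname{supp}\chi$. Then

$$\iota^*e^{-ish}\psi=\int e^{-isE}\,\mathsf m(E)\,dE,\qquad\mathsf m(E)=\int_{E(k)=E}b\,\iota^*\varphi_k\,\frac{dl}{|\nabla E|}.$$

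Define $\hat\omega=(\mathsf V^{-1}-g)^{-1}\mathsf m$, the Schwartz function $\omega(s)=\int e^{-isE}\hat\omega(E)\,dE$, and

$$\psi(s)=\psi-i\int_{-\infty}^se^{iqh}\iota\,\omega(q)\,dq.\tag{27}$$

The vector $e^{-ish}\psi(s)$ solves the free Schrödinger equation with source $\iota\omega(s)$. Its image under $\iota^*$ has Fourier transform $\mathsf m+g\hat\omega=\mathsf V^{-1}\hat\omega$. The source therefore equals $V_\bullet e^{-ish}\psi(s)$, and so $\Omega_\bullet(s,s')\psi(s')=\psi(s)$.

For any smooth $\hat\omega$ supported in $\operatorname{supp}\chi$, we also have

$$\sup_s\Big\|\int_{-\infty}^se^{iqh}\iota\,\omega(q)\,dq\Big\|\le C\|\hat\omega\|_\infty.\tag{28}$$

To prove this, split the vector with $\eta(h)$ and $1-\eta(h)$. Each column of $\iota$ has bounded spectral density on $\operatorname{supp}\eta$, so Plancherel's theorem bounds the first part by $C\|\omega\|_2$. In the second part, integration over $q$ produces the bounded operator $(1-\eta(h))/(h-E)$, which gives the bound $C\|\hat\omega\|_1$.

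**Step 5. Test packets.** For the single scatterer at $y$, choose

$$b(k)=e^{-i\theta\cdot y}\sum_\pm b_\pm(E(k))\,\zeta_\pm(k).$$

By property 2, the smooth functions $b_\pm$ can be chosen so that $\hat\omega=\frac i{2\pi}\chi(E)(1,0)^T$. The integral term in Eq. (27) then tends to $\chi(h)|y\rangle$ as $s\to\infty$.

This packet $\psi$ is a translate of a vector independent of $L$. None of its velocities is parallel to $v$, so integration by parts gives

$$|\iota_x^*e^{-i\tau h}\psi|\le C_N(L+|\tau|)^{-N}\qquad\text{for all }\tau\in\mathbb R.\tag{29}$$

The same bound holds for $\chi(h)\psi$.

Construct the analogous packet at $x$, and let $\phi$ be its complex conjugate. Since $h$ and $V_x$ are real, $\phi$ has the time-reversed properties. It misses $y$ in the sense of Eq. (29), and backward evolution with $V_x$ adds $\chi(h)|x\rangle$ to it.

Delay the two packets by setting

$$\psi_r=e^{irh}\psi,\quad r\in\Delta_y=[\rho L,2\rho L],\qquad\phi_s=e^{ish}\phi,\quad s\in\Delta_x=\Delta_y+L/\lambda_0 .$$

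Their sources are concentrated near the times $r$ and $s$, and $s+\rho L\le\min(t,5L/4)$. Duhamel's formula and Eq. (29) give, uniformly in $t$,

$$\Omega_x\psi_r\simeq\psi_r,\qquad\Omega_y^*\phi_s\simeq\phi_s.\tag{30}$$

We also have

$$\begin{aligned}\Omega_{xy}(L/2,0)\,\psi_r&\simeq\psi_r+e^{irh}\chi(h)|y\rangle,\\ \Omega_{xy}(L/2,t)\,\phi_s&\simeq\phi_s+e^{ish}\chi(h)|x\rangle.\end{aligned}\tag{31}$$

For the first line, Eq. (27) gives the same statement with $\Omega_y$ in place of $\Omega_{xy}$. The error from adding $V_x$ is bounded by a constant times the integral, over $[0,L/2]$, of the amplitude of that solution near $x$. This amplitude has three contributions:

- The incoming part is negligible by Eq. (29).
- The part emitted before time $0$ is negligible because $\omega$ is a Schwartz function.
- The rest has travelled for a time at most $L/2$, so it is exponentially small by Eq. (10).

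The second line follows in the same way, backwards in time. There the source after time $5L/4$ has a negligible, integrable tail, and the rest travels for a time at most $3L/4$.

Take the scalar product of the two lines of Eq. (31). The cross terms are negligible by Eq. (29). Subtracting the scalar product of the two vectors in Eq. (30) gives

$$\langle\phi_s|D\psi_r\rangle\simeq F(s-r).\tag{32}$$

We also need the bounds

$$\|D\psi_r\|\le CL^{-1/2},\qquad\|D^*\phi_s\|\le CL^{-1/2}.\tag{33}$$

To obtain them, apply Step 4 to the incoming packet $\psi_r$, once with $V_y$ and once with $V_{xy}$. In the second case, the $x$ component of $\mathsf m$ is negligible by Eq. (29). The off-diagonal blocks of $g$ are $O(L^{-1/2})$ by Eq. (26). The two functions $\hat\omega$ thus differ by $O(L^{-1/2})$ uniformly in $E$, when the first is extended by zero at $x$.

By Eq. (28), the two solutions differ by $O(L^{-1/2})$ at all times. Comparing them at times $0$ and $t$ gives $\|(\Omega_{xy}-\Omega_y)\psi_r\|\le CL^{-1/2}$. With Eq. (30), this is the first bound. The second is its time reverse.

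**Step 6. Counting small singular values.** For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the trace and Hilbert-Schmidt norms. Define $\Psi:L^2(\Delta_y)\to\ell^2$ by $\Psi a=\int a(r)\psi_r\,dr$, and define $\Phi$ on $L^2(\Delta_x)$ from $\phi_s$ in the same way. Both have norm at most $C$, because the overlaps of the delayed packets decay rapidly in the time difference. Equation (33) gives $\|D\Psi\|_2\le C$ and $\|D^*\Phi\|_2\le C$.

Let $M:L^2(\Delta_y)\to L^2(\Delta_x)$ have kernel $F(s-r)$. Equation (25) gives $\|M\|_2\ge c$. Since $M$ is a compression of convolution with $F$, Eq. (24) gives $\|M\|\le CL^{-1/2}$. By Eq. (32), $\Phi^*D\Psi\simeq M$ in Hilbert-Schmidt norm. Hence

$$\|\Phi^*D\Psi\|_1\ge\frac{|\operatorname{Tr}(M^*\Phi^*D\Psi)|}{\|M\|}\ge cL^{1/2}.\tag{34}$$

Split the singular value decomposition at $\kappa$, writing $D=D_\le+D_>$. The pseudoinverse $D_>^+$ has norm at most $1/\kappa$, and $D_>=DD_>^+D$. Therefore

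$$\|\Phi^*D_>\Psi\|_1\le\kappa^{-1}\|D^*\Phi\|_2\|D\Psi\|_2\le CL^{1/2}/C_0 .$$

For $C_0$ large, this is less than half the right side of Eq. (34). It follows that $\|D_\le\|_1\ge cL^{1/2}$. This proves the claim and the theorem. ∎

## III. Floquet evolution

We now keep $0<J_1\le J_2$ fixed and let the spatially uniform coupling $J_3(t)$ vary. We assume only that $\int_0^t|J_3|$ grows at most polynomially. Kicks are allowed, as limits of short pulses. This covers both the kicked and the square-wave protocols of Ref. [11], at every amplitude and frequency.

**Theorem 4 (driven front).** For every such drive, the front advances in the coordinate $n_1$ with speed exactly $2J_1$. More precisely, for every $\delta>0$ and all large $t$:

1. $\mathcal C_{xy}(t)\le Ce^{-ct}$ whenever $|n_1|\ge(2J_1+\delta)t$.
2. There are $x,y,\alpha,\beta$ with $n_1=2J_1t+O(t^{1/3}\ln t)$ and $\mathcal C_{xy}(t)\ge ct^{-3}$.

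*Proof.* The first statement follows from Theorem 1. For the second, work in the flux-free sector and write $U_z=U_{z0}(t,0)$. Choose a complex $\theta$ with

$$\theta_3=0,\qquad a_1\sin\theta_1+a_2\sin\theta_2=0.\tag{35}$$

At every time $s$, the function $e^{i\theta\cdot z}$ solves the eigenvalue equation of the hopping matrix, with eigenvalue

$$E(s)=a_1\cos\theta_1+a_2\cos\theta_2+2J_3(s).$$

The hopping matrix is symmetric, and $U_z$ decays faster than any exponential by Eq. (9). Differentiating in time therefore gives the sum rule

$$\sum_ze^{i\theta\cdot z}U_z=\exp\Big[-i\int_0^tE(s)\,ds\Big].\tag{36}$$

The drive affects only the phase of the right side.

Take $\theta_1=\pi/2-i\mu$ with $\mu=t^{-1/3}$. If $a_1<a_2$, then $\theta_2$ is real for large $t$, and we put $\ell(z)=z_1-a_1t$. If $a_1=a_2$, we take $\theta_2=-\theta_1$ and put $\ell(z)=z_1-z_2-2a_1t$. In both cases, Eqs. (36) and (9) give respectively

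$$\sum_ze^{\mu\ell(z)}|U_z|\ge1,\qquad e^{3\mu\ell(z)}|U_z|\le e^{2a_1t(\sinh3\mu-3\mu)}\le C.\tag{37}$$

By Eq. (9), the sites with $|z_1|+|z_2|>C't$ contribute $o(1)$ to the sum if $C'$ is large. Among the remaining $O(t^2)$ sites, one has $e^{\mu\ell(z)}|U_z|\ge ct^{-2}$. Combining this with the second inequality and with $|U_z|\le1$ gives

$$|U_z|\ge ct^{-3},\qquad|\ell(z)|\le Ct^{1/3}\ln t .$$

When $a_1=a_2$, Eq. (9) then bounds each of $z_1$ and $-z_2$ above by $a_1t+Ct^{1/3}\ln t$. So in both cases $z_1=a_1t+O(t^{1/3}\ln t)$.

Now apply Eq. (18) to $K_b(t)$ and $K_{b'}$, where $b\ni z$ and $b'\ni0$. We have $m_1\ge|U_z|$. The three neighbours of $0$ give orthonormal vectors, whose squared projections on any plane sum to at most 2. One choice of $b'$ therefore has $m_2^2\le2/3$, and then $\|[K_b(t),K_{b'}]\|\ge ct^{-3}$. By the Leibniz rule, one of the four commutators between the spins on these two bonds is at least a quarter as large. ∎

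For a drive of period $T$, real solutions of Eq. (35) also rule out localized Floquet states in the flux-free sector. The Bloch evolution over one period lies in $SU(2)$ and is analytic in $k$. On the curve (35) its trace is $2\cos\int_0^TE(s)\,ds$, which is not constant. Every level set of the trace thus has measure zero, so there is no normalizable Floquet eigenstate. Together with Theorem 4, this excludes the loss of the light cone and the localization reported in Ref. [11].

## IV. Discussion

The polygon $|n_j|\le2J_jt$ is the exact light cone of the Kitaev spin model. No Lieb-Robinson bound for the model can have a smaller cone. No bound that increases with time can have a better exponential rate along any ray outside it. Near an edge, $I(v)$ grows as $(|v_j|-2J_j)^{3/2}$, the power characteristic of a fold caustic. The cone loses two of its six edges exactly where the gapless phase ends.

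Theorem 3 has a direct meaning for signalling, since $\mathcal C_{xy}(t)=\|QP(t)Q-P(t)\|$. For $t\ge(1+\delta)L$ there is a state in which flipping one spin at $y$ sends a bit to one spin at $x$, with error probability $O(1/L)$. For $t\le(1-\delta)L$, the effect of the flip is exponentially small in every state. The optimal state depends on $x$, $y$ and $t$, so the theorem does not assert saturation of thermal out-of-time-order correlators.

Three questions remain open. We have not resolved the crossover from 0 to 2 near $t=L$. Theorem 2 concerns the running maximum of the commutator, and does not exclude dips at particular times. For the driven model we have found the exact speed in one direction, while Theorem 1 gives an outer bound in the others.
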